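\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\qed{\strut\hfill $\Box$}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\title{A short proof of stochastic averaging for fast-slow stochastic partial differential equations driven by fractional Brownian motion and Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pei, Inahama and Xu proved a mean square averaging principle for fast-slow stochastic partial differential equations (SPDEs) whose slow component is driven by a multiplicative fractional Brownian motion with Hurst parameter $H>1/2$. We give a short, self-contained proof of their theorem. The slow component is written as a pathwise continuous function of its integrated drift error, and one covariance estimate shows that this error tends to zero. No partition of the time interval, Poisson equation or sewing lemma is used. The same function gives their existence and uniqueness theorem for mixed SPDEs without smoothing the noise. The argument needs fewer hypotheses and yields convergence of all moments in a H\"older norm.
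\end{abstract}

\section{Introduction}\label{se-1}

Fractional Brownian motion (fBm) with Hurst parameter $H\in(\frac12,1)$ is a basic model of noise with long memory. It is the centered Gaussian process with covariance $\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$. Integrals against it can be defined path by path, while integrals against Brownian motion (Bm) are controlled in mean. A system containing both noises requires the two kinds of estimates to be combined.

Let $(V,\langle\cdot,\cdot\rangle,|\cdot|)$ be a separable Hilbert space with orthonormal basis $\{e_i\}$, and let $A$ generate an exponentially stable analytic semigroup $S$ on $V$. Fix $T>0$ and a filtered probability space $(\Omega,\F,\{\F_t\},\PP)$ satisfying the usual conditions. It carries a $V$-valued $\{\F_t\}$-Bm $W$ and the process
\[
B^H=\sum_{i}\sqrt{\lambda_i}\,e_i\beta_i^H,\qquad \sum_i\sqrt{\lambda_i}<\infty,
\]
where the $\beta^H_i$ are independent, adapted, one-dimensional fBm's.

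Pei, Inahama and Xu \cite{PIX} obtained two results in this setting. The first \cite[Theorem 3.5]{PIX} is that the mixed SPDE
\begin{equation}\label{mixed}
\dd u_t=(Au_t+f(u_t))\,\dd t+\sigma(u_t)\,\dd W_t+g(u_t)\,\dd B^H_t
\end{equation}
has a unique mild solution. Their proof stops and smooths the fBm, as in Mishura and Shevchenko \cite{MS}, and then passes to the limit. The second \cite[Theorem 4.4]{PIX}, which is our main subject, concerns the system
\begin{equation}\label{fs}
\begin{cases}
\dd X^\eps_t=(AX^\eps_t+b(X^\eps_t,Y^\eps_t))\,\dd t+g(X^\eps_t)\,\dd B^H_t, & X_0^\eps=X_0,\\[2pt]
\dd Y^\eps_t=\frac1\eps(AY^\eps_t+F(X^\eps_t,Y^\eps_t))\,\dd t+\frac1{\sqrt\eps}G(X^\eps_t,Y^\eps_t)\,\dd W_t, & Y_0^\eps=Y_0,
\end{cases}
\end{equation}
with $\eps\in(0,1]$. It says that $X^\eps$ converges in mean square to the solution $\bar X$ of the equation in which $b$ is replaced by its average $\bar b$. Following Khasminskii \cite{Kh}, they construct an auxiliary pair of processes on a time grid and sum the errors over the cells in a fractional norm.

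Time discretization is also the method of later work on related systems: Pei, Schmalfuss and Xu \cite{PSX} for two fractional noises, Inahama \cite{In} for rough differential equations, Li, Li, Pei and Xu \cite{LLPX} for rough partial differential equations, and the recent paper \cite{LLPX2} for rough stochastic differential equations. Hairer and Li \cite{HL} allow $g$ to depend on the fast variable, in finite dimensions, and prove convergence in probability by stochastic sewing. Li and Sieber \cite{LS} extend that approach to SPDEs whose fast environment receives no feedback from the slow variable.

We reprove both results of \cite{PIX} (see Theorems \ref{wellposed} and \ref{main}). The proof rests on two observations.
\begin{itemize}
\item The convolutions of $S$ with $\dd t$, $\dd W$ and $\dd B^H$ are all obtained by applying one linear operator $\cS$ to an ordinary integral, and the H\"older bound for $\cS$ takes a few lines. This produces a pathwise solution map $\Phi$ with
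\[
X^\eps=\Phi(R^\eps),\qquad \bar X=\Phi(0),\qquad R^\eps_t=\int_0^t\big(b(X^\eps_s,Y^\eps_s)-\bar b(X^\eps_s)\big)\,\dd s .
\]
\item The paths $R^\eps$ are uniformly Lipschitz, so it is enough to bound $\E|R^\eps_t|^2$ for fixed $t$. This only involves the covariance of the integrand at two times. To estimate it, we freeze the slow variable once, on a window $[t-\sqrt\eps,t]$.
\end{itemize}
Thus the ergodic part of the proof involves no semigroup convolution, fractional norm or sum over cells.

The ingredients have precedents. Comparing with the averaged equation through a deterministic stability estimate is done in \cite{HL,LS,In}, and freezing the slow variable is Khasminskii's idea. Our covariance bound is of the kind used for McLeish's mixingales \cite{Mc}. The operator $\cS$ is the integration by parts formula used for It\^o integrals by Pronk and Veraar \cite{PV}, and for additive H\"older noise in \cite{PSX,SS}. Its estimate is a weighted variant of classical H\"older regularity \cite[Section 4.3]{Lu}. The fixed point argument with two exponential weights comes from Nualart and R\u{a}\c{s}canu \cite{NR} and Maslowski and Nualart \cite{MN}. Choosing the weight so that Fernique's theorem applies follows \cite{Sh,PIX}. No result of \cite{PIX} is used.

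Section \ref{se-2} fixes the norms and introduces $\cS$. Section \ref{se-3} constructs $\Phi$ and solves (\ref{mixed}). Section \ref{se-4} proves the averaging principle. Appendix A treats the fast equation, and Appendix B proves the two lemmas on $\cS$.

\section{Preliminaries}\label{se-2}

Fix $\alpha\in(1-H,\frac12)$ and $\beta>\alpha$, and choose $\gamma,\nu$ with
\[
\alpha<\gamma<\nu<\tfrac12,\qquad \gamma\le\beta .\qquad\text{Then}\qquad \vartheta:=1-\alpha+\gamma-\nu>\tfrac12 .
\]
Constants $C$ may depend on these exponents, $T$, the coefficients and the initial values. They do not depend on $\omega$, $\eps$, or the weight $\rho$ introduced below. We use two standard properties of the semigroup \cite{Lu}: for some $c>0$,
\begin{equation}\label{semi}
\|S_r\|+r\|AS_r\|\le Ce^{-cr},\qquad r>0,
\end{equation}
and $t\mapsto S_tx$ is $\gamma$-H\"older continuous when $x\in V_\beta:=D((-A)^\beta)$. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega;V)$. As in the It\^o computations of \cite{PIX}, the Hilbert--Schmidt norm is normalized so that $\E|\int h\,\dd W|^2\le\E\int|h|_{\HS}^2\,\dd t$.

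For $h:[0,T]\to V$ and $s<t$, put
\begin{align*}
|h|_{\alpha,1;s,t}&=\int_s^t\Big(\frac{|h_r|}{(r-s)^{\alpha}}+\int_s^r\frac{|h_r-h_q|}{(r-q)^{1+\alpha}}\,\dd q\Big)\dd r,\\
\|h\|_{\alpha,T}^2&=\sup_{t\le T}|h_t|^2+\int_0^T\Big(\int_0^t\frac{|h_t-h_s|}{(t-s)^{1+\alpha}}\,\dd s\Big)^2\dd t .
\end{align*}
The norms $|\cdot|_{\alpha,1;0,t}$ and $\|\cdot\|_{\alpha,T}$ define the spaces $W^{\alpha,1}(0,t;V)$ and $\mathcal B^{\alpha,2}(0,T;V)$. For a real function $l$, let
\[
\Lambda_t(l)=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\sup_{0\le r<s\le t}\Big(\frac{|l_s-l_r|}{(s-r)^{1-\alpha}}+\int_r^s\frac{|l_q-l_r|}{(q-r)^{2-\alpha}}\,\dd q\Big).
\]
When $\Lambda_t(l)<\infty$, the generalized Stieltjes integral of Z\"ahle \cite{Za,NR,MN} is linear on $W^{\alpha,1}(0,t;V)$ and additive over intervals. It satisfies
\begin{equation}\label{zahle}
\int_s^th\,\dd l=\int_0^th\mathbf 1_{(s,t)}\,\dd l,\qquad \Big|\int_s^th\,\dd l\Big|\le\Lambda_t(l)\,|h|_{\alpha,1;s,t}.
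\end{equation}
For operator-valued $h$ we set $\int h\,\dd B^H=\sum_i\sqrt{\lambda_i}\int he_i\,\dd\beta_i^H$. We also set $\Lambda_t=\sum_i\sqrt{\lambda_i}\Lambda_t(\beta^H_i)$ and $\Lambda=\Lambda_T$.

The seminorm $\Lambda_T(\cdot)$ is dominated by any H\"older seminorm of order in $(1-\alpha,H)$. Fernique's theorem therefore applies to $\Lambda_T(\beta_1^H)$. Jensen's inequality with weights proportional to $\sqrt{\lambda_i}$ then gives
\begin{equation}\label{fernique}
\E\,e^{c\Lambda^2}<\infty\qquad\text{for some }c>0.
\end{equation}

Let $C^\kappa=C^\kappa([0,T];V)$, and let $C_0^\kappa$ be the subspace of paths starting at $0$. For $\rho\ge1$ we use the equivalent norms
\[
[x]_{\kappa,\rho}=|x_0|+\sup_{s<t}\frac{e^{-\rho t}|x_t-x_s|}{(1\wedge\rho(t-s))^{\kappa}},\qquad [x]_\kappa=[x]_{\kappa,1}.
\]
We write $[x]_{\kappa|t}$ for the norm $[x]_\kappa$ taken over $[0,t]$. Directly from the definitions, and because $\gamma>\alpha$,
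\begin{equation}\label{norms}
|x_t|\le e^{\rho t}[x]_{\kappa,\rho},\qquad [x]_{\kappa,\rho}\le[x]_\kappa\le\rho e^{\rho T}[x]_{\kappa,\rho},\qquad \|x\|_{\alpha,T}\le C[x]_\gamma .
\end{equation}
Restricting the supremum to $t-s\le1/\rho$ changes it by a factor of at most $\sum_{k\ge0}e^{-k}<2$. To see this, go from $t$ down to $s$ in steps of length $1/\rho$.

Fix $p_0$ with $\nu<\frac12-\frac2{p_0}$. For progressively measurable $h$ and $r<s\le t$, the Burkholder--Davis--Gundy and H\"older inequalities give
$\E|\int_r^sh\,\dd W|^{p_0}\le C(s-r)^{p_0/2-1}\int_0^t\E|h_q|_{\HS}^{p_0}\,\dd q$. By Kolmogorov's criterion,
\begin{equation}\label{kolm}
\E\Big(\Big[\int_0^\cdot h\,\dd W\Big]_{\nu|t}^{p_0}\Big)\le C\int_0^t\E|h_s|_{\HS}^{p_0}\,\dd s,\qquad t\le T.
\end{equation}

Finally, extend $M\in C_0^\nu$ by zero to negative times and define
\begin{equation}\label{Sdef}
(\cS M)_t=-\int_0^\infty AS_r\,(M_t-M_{t-r})\,\dd r .
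\end{equation}
The following two lemmas are proved in Appendix B.

\begin{lem}\label{Sbound}
For $M\in C_0^\nu$ and $\rho\ge1$, we have $[\cS M]_{\gamma,\rho}\le C\rho^{\nu-\gamma}[M]_{\nu,\rho}$.
\end{lem}

\begin{lem}\label{Sconv}
Let $M_t=\int_0^th_r\,\dd Z_r$ in one of the following cases:
\begin{enumerate}
\item[(i)] $Z_r=r$, and $h$ is bounded and measurable;
\item[(ii)] $Z=B^H$, and $\sup_i\|he_i\|_{\alpha,T}<\infty$;
\item[(iii)] $Z=W$, and $h$ is progressively measurable with $\sup_r|h_r|_{\HS}<\infty$ a.s.
\end{enumerate}
Then, almost surely, $M\in C_0^\nu$ and $\int_0^tS_{t-r}h_r\,\dd Z_r=(\cS M)_t$.
\end{lem}

\section{Mixed SPDEs driven by fBm and Bm}\label{se-3}

Let $f$ and $\sigma$ be Lipschitz continuous, the latter for $|\cdot|_{\HS}$. Let $g:V\to L(V)$ be Fr\'echet $C^1$, write $g_i(x)=g(x)e_i$, and assume
\begin{equation}\label{gcond}
\sup_i|g_i(x)-g_i(y)|\le L_g|x-y|,\qquad \sup_i\|g_i'(x)-g_i'(y)\|\le M_g|x-y| .
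\end{equation}
These are the hypotheses of \cite[Theorem 3.5]{PIX}. Nothing in this section requires the solution and the noises to take values in the same Hilbert space.

\begin{defn}{\rm
A mild solution of (\ref{mixed}) is a progressively measurable process $u$, with paths in $\mathcal B^{\alpha,2}(0,T;V)$ a.s., such that
\[
u_t=S_tu_0+\int_0^tS_{t-s}f(u_s)\,\dd s+\int_0^tS_{t-s}\sigma(u_s)\,\dd W_s+\int_0^tS_{t-s}g(u_s)\,\dd B^H_s .
\]
We identify a process with its continuous modification when it has one.}
\end{defn}

The next lemma is deterministic: a path of $B^H$ with $\Lambda<\infty$ is fixed. Put
\[
(\cN u)_t=\int_0^tf(u_s)\,\dd s+\int_0^tg(u_s)\,\dd B^H_s .
\]

\begin{lem}\label{map}
Let $u_0\in V_\beta$. For each $M\in C_0^\nu$, the equation
\begin{equation}\label{det}
u=S_\cdot u_0+\cS(M+\cN u)
\end{equation}
has a unique solution $u=\Phi(M)$ in $C^\gamma$. Moreover,
\begin{align}
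[\Phi(M)]_\gamma&\le C\exp(C\Lambda^{1/\vartheta})\,(1+[M]_\nu),\label{growth}\\
[\Phi(M)-\Phi(M')]_\gamma&\le C_N[M-M']_\nu\qquad\text{if }\ \Lambda,\,[M]_\nu,\,[M']_\nu\le N.\label{lip}
\end{align}
The same holds on every interval $[0,t]\subset[0,T]$, with $\Lambda_t$ in place of $\Lambda$ and the same constants.
\end{lem}

\para{Proof:} Let $x\in C^\gamma$ and $t-s\le1/\rho$. Since $\gamma>\alpha$ and $1-\alpha>\nu$,
\begin{equation}\label{young}
|x|_{\alpha,1;s,t}\le Ce^{\rho t}[x]_{\gamma,\rho}\,(t-s)^{1-\alpha}\le C\rho^{\alpha-1}[x]_{\gamma,\rho}\,e^{\rho t}(\rho(t-s))^{\nu}.
\end{equation}
By (\ref{gcond}), uniformly in $i$,
\[
[g_i(u)]_{\gamma,\rho}\le C(1+[u]_{\gamma,\rho}),\qquad [g_i(u)-g_i(v)]_{\gamma,\rho}\le C(1+[u]_\gamma+[v]_\gamma)\,[u-v]_{\gamma,\rho}.
\]
For the second bound, write $g_i(u_t)-g_i(v_t)=Q_t(u_t-v_t)$ with $Q_t=\int_0^1g_i'(v_t+a(u_t-v_t))\,\dd a$. Then $\|Q_t\|\le L_g$ and $\|Q_t-Q_s\|\le C([u]_\gamma+[v]_\gamma)(1\wedge\rho(t-s))^\gamma$.

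Together with (\ref{zahle}) and (\ref{young}), these bounds control the $[\cdot]_{\nu,\rho}$ norm of the fBm integral in $\cN u$ and in $\cN u-\cN v$, with a factor $\Lambda\rho^{\alpha-1}$. For the drift it suffices to use $|u_r|\le e^{\rho r}[u]_{\gamma,\rho}$, the same bound for $u-v$, and $t-s\le(t-s)^{1-\alpha}$. Lemma \ref{Sbound} now gives a constant $C_0\ge1$ such that
\begin{align}
[\cS\cN u]_{\gamma,\rho}&\le C_0(1+\Lambda)\rho^{-\vartheta}\,(1+[u]_{\gamma,\rho}),\label{N1}\\
[\cS\cN u-\cS\cN v]_{\gamma,\rho}&\le C_0(1+\Lambda)\rho^{-\vartheta}\,(1+[u]_\gamma+[v]_\gamma)\,[u-v]_{\gamma,\rho}.\label{N2}
\end{align}

Let $z=S_\cdot u_0+\cS M$, so that $[z]_\gamma\le C(1+[M]_\nu)$, and take $\rho_0=(2C_0(1+\Lambda))^{1/\vartheta}$. By (\ref{N1}), the closed ball $\{[u]_{\gamma,\rho_0}\le1+2[z]_\gamma\}$ is invariant under $u\mapsto z+\cS\cN u$ and contains all its fixed points. By (\ref{norms}), $[u]_\gamma$ is bounded on this ball by the right-hand side of (\ref{growth}). Hence, for a sufficiently large $\rho$, (\ref{N2}) makes the map a $\frac12$-contraction of the ball for $[\cdot]_{\gamma,\rho}$. This proves existence, uniqueness and (\ref{growth}).

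Under the condition in (\ref{lip}), the estimates (\ref{growth}) and (\ref{N2}) give a $\rho$ depending only on $N$ for which
\[
[\Phi(M)-\Phi(M')]_{\gamma,\rho}\le[\cS(M-M')]_\gamma+\tfrac12[\Phi(M)-\Phi(M')]_{\gamma,\rho}.
\]
This proves (\ref{lip}). \qed

\begin{thm}\label{wellposed}
For every $u_0\in V_\beta$, Eq. (\ref{mixed}) has a unique mild solution. Its paths belong to $C^\gamma$.
\end{thm}

\para{Proof. Step 1: Reduction to an It\^o equation.}
Let $u$ be a mild solution and $M=\int_0^\cdot\sigma(u)\,\dd W$. By Lemma \ref{Sconv}, $u$ satisfies (\ref{det}). By Lemma \ref{Sbound}, $u\in C^\gamma$. Hence $u=\Phi(M)$ and
\begin{equation}\label{ito}
M_t=\int_0^t\Sigma_s(M)\,\dd W_s,\qquad \Sigma_s(M):=\sigma(\Phi(M)_s).
\end{equation}
Conversely, let $M$ be an adapted solution of (\ref{ito}) with paths in $C^\nu_0$. Then $\Phi(M)$ is adapted, being a limit of Picard iterates, and it is a mild solution. So it suffices to solve (\ref{ito}).

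Lemma \ref{map} on $[0,t]$ gives
\begin{align}
|\Sigma_t(M)|_{\HS}&\le C_N(1+[M]_{\nu|t})&&\text{if }\Lambda_t\le N,\label{S1}\\
|\Sigma_t(M)-\Sigma_t(M')|_{\HS}&\le C_N[M-M']_{\nu|t}&&\text{if }\Lambda_t,\,[M]_{\nu|t},\,[M']_{\nu|t}\le N.\label{S2}
\end{align}
Thus (\ref{ito}) has a locally Lipschitz coefficient of linear growth, and the usual truncation applies.

\para{Step 2: Uniqueness.}
Suppose that $M$ and $M'$ solve (\ref{ito}) up to a stopping time $\tau$. Stop also when $\Lambda_t\vee[M]_{\nu|t}\vee[M']_{\nu|t}$ exceeds $N$. Then (\ref{kolm}), (\ref{S2}) and Gronwall's lemma show that the stopped processes agree. Letting $N\to\infty$ gives $M=M'$ on $[0,\tau]$.

\para{Step 3: Existence.}
Multiply $\Sigma_t(M)$ by $\chi_N(\Lambda_t\vee[M]_{\nu|t})$, where $\chi_N(a)=1\wedge(N+1-a)^+$. The new coefficient is bounded and globally Lipschitz for $[\cdot]_{\nu|t}$. By (\ref{kolm}), Picard iteration gives a solution $M^N$ of the truncated equation. It solves (\ref{ito}) up to
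\[
\tau_N=T\wedge\inf\{t:\Lambda_t\vee[M^N]_{\nu|t}>N\}.
\]
Stop $M^N$ when $\Lambda_t$ exceeds $L$ and apply (\ref{kolm}), (\ref{S1}) and Gronwall's lemma. This gives $\E([M^N]_\nu^{p_0}\mathbf 1_{\{\Lambda\le L\}})\le C_L$ for all $N$. Hence
\[
\PP(\tau_N<T)\le\PP(\Lambda>L)+C_LN^{-p_0},\qquad N\ge L,
\]
and so $\PP(\tau_N<T)\to0$. By the Borel--Cantelli lemma, along a subsequence we have, almost surely, $\tau_N=T$ for all large $N$. By Step 2, this subsequence of $M^N$ is a.s.\ eventually constant. Its limit is adapted and solves (\ref{ito}), by locality of the It\^o integral. \qed

\section{Fast-slow SPDEs driven by fBm and Bm}\label{se-4}

As in \cite{PIX}, we use the Poincar\'e inequality $\langle Ay,y\rangle\le-\bar\lambda_1|y|^2$ on $D(A)$, where $\bar\lambda_1>0$ is the first eigenvalue of $-A$. We assume the following for all $x,x',y,y'\in V$.
\begin{enumerate}
\item[(H1)] The maps $b$, $F$ and $G$ are Lipschitz continuous, and $g$ is as in (\ref{gcond}).
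\item[(H2)] There are constants $C_2,C_5>0$ and $\beta_3\in\mathbb R$, with $\eta:=2\bar\lambda_1-2\beta_3-C_2>0$, such that
\begin{align*}
|G(x,y)-G(x',y')|_{\HS}^2&\le C_2(|x-x'|^2+|y-y'|^2),\\
\langle y-y',F(x,y)-F(x',y')\rangle&\le\beta_3|y-y'|^2+C_5|x-x'|^2 .
\end{align*}
\item[(H3)] The map $b$ is bounded.
\end{enumerate}

Let $X_0,Y_0\in V_\beta$. Theorem \ref{wellposed}, applied in $V\times V$ with generator $A\oplus\eps^{-1}A$, shows that (\ref{fs}) has a unique mild solution for each $\eps$.

For a given progressively measurable input $\xi$ with bounded second moments, consider
\begin{equation}\label{fast}
\dd Y_r=\tfrac1\eps(AY_r+F(\xi_r,Y_r))\,\dd r+\tfrac1{\sqrt\eps}G(\xi_r,Y_r)\,\dd W_r .
\end{equation}
This is an It\^o equation with Lipschitz coefficients. For each square-integrable $\F_s$-measurable value at time $s$, it has a unique mild solution, and this solution has locally bounded second moments \cite[Chapter 7]{DZ}. The frozen equation is the case $\eps=1$, $\xi\equiv x$. We denote its transition semigroup by $P^x_t$. The next two lemmas are proved in Appendix A.

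\begin{lem}\label{coupling}
Let $Y$ and $Y'$ solve (\ref{fast}) on $[s,t]$ with inputs $\xi$ and $\xi'$. Then, with $C$ independent of $s,t,\eps$,
\[
\|Y_t-Y'_t\|_2\le e^{-\eta(t-s)/(2\eps)}\|Y_s-Y_s'\|_2+C\sup_{s\le r\le t}\|\xi_r-\xi'_r\|_2 .
\]
\end{lem}

\begin{lem}\label{ergodic}
The semigroup $P^x_t$ has a unique invariant probability measure $\mu^x$, and $\sup_{t\ge0}\int|z|^2P^x_t(y,\dd z)<\infty$ for all $x,y$. The function $\bar b(x)=\int b(x,z)\,\mu^x(\dd z)$ is bounded and Lipschitz continuous, and
\begin{equation}\label{mix}
\Big|\int b(x,z)\,P_t^x(y,\dd z)-\bar b(x)\Big|\le Ce^{-\eta t/2}(1+|x|+|y|).
\end{equation}
\end{lem}

By Theorem \ref{wellposed}, there is then a unique mild solution of the averaged equation
\[
\dd\bar X_t=(A\bar X_t+\bar b(\bar X_t))\,\dd t+g(\bar X_t)\,\dd B^H_t,\qquad \bar X_0=X_0 .
\]

\begin{thm}\label{main}
Assume {\rm (H1)--(H3)} and let $X_0,Y_0\in V_\beta$. Then $\E([X^\eps-\bar X]_\gamma^p)\to0$ as $\eps\to0$, for every $p\ge1$. In particular,
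\[
\lim_{\eps\to0}\E\big(\|X^\eps-\bar X\|_{\alpha,T}^2\big)=0 .
\]
\end{thm}

\begin{rem}{\rm
Conditions (A1)--(A5) and (B1) of \cite{PIX} imply (H1)--(H3), so Theorem \ref{main} contains \cite[Theorem 4.4]{PIX}. We do not need the boundedness of $G$, the first inequality in (A4), the last two inequalities in (A5), the restriction $\beta\in(\frac12,1-\alpha)$, or the independence of $W$ and $B^H$.}
\end{rem}

\subsection{A priori estimate}

From now on, $\Phi$ is the map of Lemma \ref{map} with $f=\bar b$ and $u_0=X_0$. Put
\[
\phi_t=b(X^\eps_t,Y^\eps_t)-\bar b(X^\eps_t),\qquad R^\eps_t=\int_0^t\phi_s\,\dd s .
\]
By (H3), $|\phi_t|\le L:=2\sup|b|$, and so $[R^\eps]_\nu\le C$. By Lemma \ref{Sconv} and the uniqueness in Lemma \ref{map},
\begin{equation}\label{rep}
X^\eps=\Phi(R^\eps),\qquad \bar X=\Phi(0).
\end{equation}

\begin{lem}\label{apriori}
There is a random variable $K$, independent of $\eps$ and with finite moments of all orders, such that $[X^\eps]_\gamma+[\bar X]_\gamma\le K$. Moreover, for $0\le s\le t\le T$,
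\[
\|X^\eps_t-X^\eps_s\|_2\le C(t-s)^\gamma,\qquad \|X^\eps_t\|_2+\|Y^\eps_t\|_2\le C .
\]
\end{lem}

\para{Proof:} By (\ref{rep}) and (\ref{growth}), we can take $K=C\exp(C\Lambda^{1/\vartheta})$. It has all moments by (\ref{fernique}), since $1/\vartheta<2$. The bounds on $X^\eps$ follow.

Let $Y'$ solve (\ref{fast}) with input $0$ and $Y'_0=Y_0$. By Brownian scaling, $Y'_t$ has law $P^0_{t/\eps}(Y_0,\cdot)$, so $\|Y'_t\|_2\le C$ by Lemma \ref{ergodic}. Lemma \ref{coupling} gives $\|Y^\eps_t-Y'_t\|_2\le C\sup_r\|X_r^\eps\|_2\le C$. \qed

\subsection{The proof of Theorem \ref{main}}

Let $\delta=\sqrt\eps$.

\para{Step 1: The drift error has a small conditional mean.}
Fix $t\in[\delta,T]$ and put $s=t-\delta$. Let $Z$ solve (\ref{fast}) on $[s,t]$ with the constant input $X^\eps_s$ and with $Z_s=Y^\eps_s$. Lemmas \ref{coupling} and \ref{apriori} give $\|Y^\eps_t-Z_t\|_2\le C\delta^\gamma$. Since $b$ and $\bar b$ are Lipschitz continuous,
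\[
\big\|\phi_t-\big(b(X^\eps_s,Z_t)-\bar b(X^\eps_s)\big)\big\|_2\le C\delta^\gamma .
\]
The pair $(X^\eps_s,Y^\eps_s)$ is $\F_s$-measurable, and the increments of $W$ after time $s$ are independent of $\F_s$. By the Markov property \cite[Chapter 9]{DZ} and Brownian scaling, the conditional law of $Z_t$ given $\F_s$ is therefore $P^{X^\eps_s}_{\delta/\eps}(Y^\eps_s,\cdot)$. Now (\ref{mix}) and Lemma \ref{apriori} yield
\begin{equation}\label{cond}
\big\|\E(\phi_t\,|\,\F_{t-\delta})\big\|_2\le C\big(\delta^\gamma+e^{-\eta\delta/(2\eps)}\big)\le C\eps^{\gamma/2}.
\end{equation}

\para{Step 2: The integrated error tends to zero.}
If $q\le r-\delta$, then $\phi_q$ is $\F_{r-\delta}$-measurable and bounded by $L$. Hence (\ref{cond}) gives $|\E\langle\phi_q,\phi_r\rangle|\le C\eps^{\gamma/2}$. The pairs $(q,r)\in[0,T]^2$ with $|r-q|<\delta$ have area at most $2T\delta$. Therefore
\[
\E|R^\eps_t|^2=\int_0^t\!\!\int_0^t\E\langle\phi_q,\phi_r\rangle\,\dd q\,\dd r\le C\eps^{\gamma/2},\qquad t\le T.
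\]
The path $R^\eps$ is $L$-Lipschitz and starts at $0$. The chain rule and interpolation give
\[
\sup_{t\le T}|R^\eps_t|^3\le3L\int_0^T|R^\eps_t|^2\,\dd t,\qquad [R^\eps]_\nu\le C\sup_{t\le T}|R^\eps_t|^{1-\nu}.
\]
Thus $[R^\eps]_\nu\to0$ in probability. Since $[R^\eps]_\nu\le C$, all its moments tend to zero.

\para{Step 3: Conclusion.}
By (\ref{rep}), (\ref{lip}) and Lemma \ref{apriori}, for every sufficiently large $N$,
\[
\E\big([X^\eps-\bar X]_\gamma^p\big)\le C_N^p\,\E\big([R^\eps]_\nu^p\big)+\E\big(K^p\mathbf 1_{\{\Lambda>N\}}\big).
\]
Let $\eps\to0$ and then $N\to\infty$. The last assertion of the theorem follows from (\ref{norms}). \qed

\appendix
\section{The fast equation}

The arguments here are the usual ones for dissipative equations; compare \cite[Appendix A]{PIX}.

\para{The proof of Lemma \ref{coupling}:}
Let $D=Y-Y'$, and let $\Delta F$ and $\Delta G$ be the differences of the coefficients along the two solutions. With $J_n=n(n-A)^{-1}$, the process $J_nD$ is a strong solution of
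\[
\dd(J_nD)=\eps^{-1}(AJ_nD+J_n\Delta F)\,\dd r+\eps^{-1/2}J_n\Delta G\,\dd W .
\]
Apply It\^o's formula to $e^{\eta r/\eps}|J_nD_r|^2$, use the Poincar\'e inequality, and take expectations. Since $\|J_n\|\le1$ and $J_n\to\mathrm{id}$ strongly, letting $n\to\infty$ gives
\[
e^{\eta t/\eps}\|D_t\|_2^2\le e^{\eta s/\eps}\|D_s\|_2^2+\frac1\eps\int_s^te^{\eta r/\eps}\,\E\big((\eta-2\bar\lambda_1)|D_r|^2+2\langle D_r,\Delta F_r\rangle+|\Delta G_r|_{\HS}^2\big)\,\dd r .
\]
By (H2), the expectation is at most $(2C_5+C_2)\|\xi_r-\xi_r'\|_2^2$. The lemma follows with $C^2=(2C_5+C_2)/\eta$. \qed

\para{The proof of Lemma \ref{ergodic}:}
The probability measures on $V$ with finite second moment form a complete metric space under the quadratic Wasserstein distance $d$ \cite[Theorem 6.18]{Vi}. Apply Lemma \ref{coupling} with $\eps=1$, constant inputs, and any coupling of two initial laws $\pi,\pi'$. This gives
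\begin{equation}\label{wass}
d(\pi P_t^x,\pi'P_t^{x'})\le e^{-\eta t/2}d(\pi,\pi')+C|x-x'| .
\end{equation}
For fixed $x$, the maps $\pi\mapsto\pi P^x_t$, $t>0$, are commuting strict contractions. They therefore share a unique fixed point $\mu^x$. Letting $t\to\infty$ in (\ref{wass}) gives $d(\mu^x,\mu^{x'})\le C|x-x'|$, so the bounded function $\bar b$ is Lipschitz continuous. Furthermore,
\[
d(P^x_t(y,\cdot),\mu^x)\le e^{-\eta t/2}d(\delta_y,\mu^x)\le Ce^{-\eta t/2}(1+|x|+|y|).
\]
This proves the moment bound and (\ref{mix}). It also shows that $P_t^x(y,\cdot)\to\mu^x$ weakly for every $y$, so there is no other invariant probability measure. \qed

\section{The operator $\cS$}

\para{The proof of Lemma \ref{Sbound}:}
Let $s<t$ and $r>0$. The expression $M_t-M_{t-r}-M_s+M_{s-r}$ is a difference of two increments of length $r$, and also a difference of two increments of length $t-s$. Its norm is therefore at most
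\[
2[M]_{\nu,\rho}\,e^{\rho t}\big(1\wedge\rho r\wedge\rho(t-s)\big)^\nu\le2[M]_{\nu,\rho}\,e^{\rho t}\big(1\wedge\rho(t-s)\big)^{\gamma}(\rho r)^{\nu-\gamma}.
\]
Insert this in (\ref{Sdef}). Since $(\cS M)_0=0$, and $\int_0^\infty\|AS_r\|\,r^{\nu-\gamma}\,\dd r<\infty$ by (\ref{semi}), the lemma follows. \qed

\para{The proof of Lemma \ref{Sconv}:}
In case (iii) we may assume that $h$ is bounded, by replacing it with $h\mathbf 1_{\{|h|_{\HS}\le n\}}$ and using locality of the It\^o integral. In case (ii) we treat each $he_i$ separately and then sum with the weights $\sqrt{\lambda_i}$. The sums converge absolutely because $\Lambda<\infty$.

In each case, integration over $[0,t]$ is a bounded linear map on a Banach space $E$ of integrands. This space is $L^1(0,t;V)$, $W^{\alpha,1}(0,t;V)$, or the space of progressively measurable square-integrable processes, respectively. With a constant $C_h$ independent of $q$ and $t$,
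\begin{equation}\label{tail}
\|h\mathbf 1_{(q,t)}\|_E\le C_h(t-q)^{1/2}.
\end{equation}
This is immediate in cases (i) and (iii). In case (ii), the Cauchy--Schwarz inequality gives
\[
|x\mathbf 1_{(q,t)}|_{\alpha,1;0,t}\le(1+\alpha^{-1})\,|x|_{\alpha,1;q,t}\le C\|x\|_{\alpha,T}\,(t-q)^{1/2},\qquad x=he_i .
\]
It follows that $M\in C_0^\nu$, by (\ref{tail}) in the first two cases and by (\ref{kolm}) in the third.

Since $S_{t-r}=S_t-\int_0^rAS_{t-q}\,\dd q$ for $r<t$, we have
\[
S_{t-\cdot}\,h=S_th-\int_0^tAS_{t-q}\,h\mathbf 1_{(q,t)}\,\dd q .
\]
By (\ref{semi}) and (\ref{tail}), the last integral is a Bochner integral in $E$. It therefore commutes with integration against $\dd Z$, and
\[
\int_0^tS_{t-r}h_r\,\dd Z_r=S_tM_t-\int_0^tAS_{t-q}(M_t-M_q)\,\dd q .
\]
The right-hand side equals $(\cS M)_t$, because $S_t=-\int_t^\infty AS_r\,\dd r$. \qed

\end{document}
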